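# Exact Edge Line Shapes for Tunneling Between Two-Dimensional Electron Systems with Smooth Correlated Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the equilibrium tunneling conductance between two parallel electron layers near the in-plane magnetic fields at which their Fermi circles touch. The disorder is Gaussian, smooth, and correlated between the layers. In a small-angle scattering limit we sum the disorder series and bound every discarded term. The line shape is given by the Green's function of a one-dimensional Schrödinger operator whose imaginary potential contains the interlayer correlator. In contrast to the conclusion drawn from short-range models, vertex corrections remain of order unity at the largest field for which tunneling is allowed. Their sign there is opposite to that at zero field, and they can double the width. The mean of two measurable widths therefore gives the quantum lifetime, whatever the correlation. We also show that a single edge uniquely determines both the lifetime broadening and the interlayer power spectrum of the disorder.

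## I. INTRODUCTION

Tunneling across a uniform barrier conserves in-plane momentum, which makes it a spectroscopy of two-dimensional electron systems (2DES's). An in-plane magnetic field displaces the Fermi circle of one layer relative to that of the other. The conductance has a resonance where the circles coincide and a sharp edge where they touch [1]. Zheng and MacDonald [2] developed the theory of these features and proposed using their broadening to measure the quantum lifetime. Lyo and Simmons [3] gave a related theory. The zero-field resonance has since become a standard lifetime probe [4,5], and its broadening by interactions [6] and by large-scale inhomogeneities [7] has been calculated.

The method has a known ambiguity. Correlations between the disorder potentials of the two layers narrow the zero-field resonance [2], whose width then measures only the difference of the potentials [8]. For short-range disorder, Ref. [2] found that these vertex corrections matter only at weak fields. A white-noise calculation for twisted graphene likewise confines them to small momentum mismatch [9]. High-mobility samples, however, are dominated by smooth disorder. We know of no earlier calculation of the vertex corrections at the edges for this case.

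Here we obtain them exactly in a small-angle scattering limit. They do not vanish at strong fields, and they can be used to remove the ambiguity. Several ingredients have precedents. Forward-scattering phases are known to add in $2k_F$ correlations in one dimension [10], and small-angle scattering by gauge fields renormalizes the $2k_F$ vertex in two [11]. For the inner edge, our operator is that of the two-frequency coherence function of paraxial optics [12], a field in which white-noise limits have been justified rigorously [13]. Our termwise bounds on the Dyson series are in the spirit of Spohn [14]. The new results are the conductance formula at both edges, its derivation from the full two-dimensional Hamiltonian, and the resulting determination of the lifetime and the correlator.

Section II defines the model and the limit. Section III recalls the edge shape for independent layers, and Section IV derives the result for correlated layers. In Section V we evaluate the line shape and invert it. Section VI is a summary.

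## II. TUNNELING FORMALISM

We set $\hbar=1$ and, as in Ref. [2], consider noninteracting electrons in thin layers a distance $d$ apart:

$$H_l=\frac{\mathbf p^2}{2m}+V_l(\mathbf r),\qquad H_r=\frac{(\mathbf p-K\hat{\mathbf x})^2}{2m}+V_r(\mathbf r),\qquad K=\frac{eBd}{c}.\tag{1}$$

Layer $j$ has Fermi energy $E_j=k_j^2/2m$ and Fermi velocity $v_j=k_j/m$. To lowest order in a uniform tunneling amplitude $t_0$, the zero-temperature conductance of a sample of area $A$, including spin, is

$$\frac GA=4\pi e^2t_0^2\,W,\qquad W=\frac1A\big\langle{\rm Tr}\,\delta(E_l-H_l)\,\delta(E_r-H_r)\big\rangle .\tag{2}$$

The brackets denote the disorder average, and $A\to\infty$ is taken first.

The potentials are jointly Gaussian, homogeneous and isotropic, with zero mean. Their correlators $C_{jj'}(\mathbf r)=\langle V_j(\mathbf r)V_{j'}(0)\rangle$ have range $a$. A tilde denotes a Fourier transform in $y$. Our smoothness assumption is that, for all $n,n'\ge0$,

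$$\int dq\,\big|q^n\partial_x^{n'}\tilde C_{jj'}(x,q)\big|=O\big[(1+|x|/a)^{-3}\big].\tag{3}$$

This holds, for example, for the power spectrum $e^{-qa}$ used to describe remote donors.

Let $c_{jj'}(y)=\int dx\,C_{jj'}(x,y)$. The golden-rule quantum lifetimes for small-angle scattering are given by $1/\tau_j=c_{jj}(0)/v_j$. We define

$$\gamma=\frac1{2v_l\tau_l}+\frac1{2v_r\tau_r},\qquad w(y)=\frac{c_{lr}(y)}{v_lv_r},\qquad \lambda=\frac{w(0)}{\gamma}.\tag{4}$$

The function $w$ is real, even, smooth and integrable. The Schwarz inequality gives $|w(y)|\le\int|\tilde w|\,dq/2\pi\le\gamma$, so $|\lambda|\le1$.

Take $k_l\ge k_r$. The Fermi circles touch at the outer edge $K=k_l+k_r$ (upper signs below) and, if $k_l>k_r$, at the inner edge $K=k_l-k_r$ (lower signs). We introduce the detuning $\xi$, positive where the circles intersect, and a reduced wave number $\mu$:

$$\xi=k_r\pm(k_l-K),\qquad \frac1\mu=\frac1{k_r}\pm\frac1{k_l}.\tag{5}$$

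The limit we study is

$$N\sim k_ja\to\infty\quad\text{at fixed}\quad \alpha=2\mu\gamma a^2 .\tag{6}$$

In units $a=m=1$, this means that $k_l$, $k_r$ and $K$ are proportional to $N$, while $V_j=\sqrt N\,U_j$ with fixed statistics for $U_j$.

This scaling matches real samples. For the spectrum $e^{-qa}$, the transport lifetime obeys $\tau_{tr}/\tau=(k_Fa)^2$. The values $E_F\tau\approx10$ and $E_F\tau_{tr}\approx250$ quoted in Ref. [2] then give $k_Fa\approx5$ and, at the outer edge, $\alpha\approx1$.

## III. INDEPENDENT LAYERS

Without disorder, $W$ equals $m^2/\pi^2$ times $[(k_l+k_r)^2-K^2]^{-1/2}[K^2-(k_l-k_r)^2]^{-1/2}$ between the edges and vanishes outside them [2]. Near either edge this reduces to $(2\pi^2v_lv_r)^{-1}\,{\rm Re}\,(\mu/2\xi)^{1/2}$.

In the bubble approximation each $k_j$ acquires a Lorentzian distribution of half-width $1/2v_j\tau_j$. The edge becomes

$$\frac GA=\frac{2e^2t_0^2}{\pi v_lv_r}\,{\rm Re}\,g_0(\xi),\qquad g_0(\xi)=\Big[\frac{\mu}{2(\xi+i\gamma)}\Big]^{1/2}.\tag{7}$$

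Both edges thus have width $\gamma$ and a height proportional to $\gamma^{-1/2}$. If vertex corrections were negligible at strong fields, Eq. (7) would also hold for correlated layers.

## IV. VERTEX CORRECTIONS

A heuristic argument shows why it does not. Between two tunneling events a distance $x$ apart, the amplitudes in the two layers follow the same straight line. Their velocities are parallel at the inner edge and antiparallel at the outer edge. Their relative phase is therefore $\int dx\,(V_l/v_l\pm V_r/v_r)$, and its Gaussian average gives $e^{-\gamma_\pm x}$ with

$$\gamma_\pm=\gamma(1\pm\lambda).\tag{8}$$

This argument ignores diffraction, which separates the paths by about $a/\sqrt\alpha$ over a mean free path. The exact result, for every $\alpha$, is

$$\frac GA=\frac{2e^2t_0^2}{\pi v_lv_r}\,{\rm Re}\,g(\xi),\qquad g(\xi)=\langle y{=}0|\,(\mathcal D-i\xi)^{-1}\,|y{=}0\rangle,\tag{9}$$

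$$\mathcal D=-\frac{i}{2\mu}\frac{d^2}{dy^2}+\gamma\pm w(y).\tag{10}$$

We assume $\min_y[\gamma\pm w(y)]>0$, so that the resolvent exists for real $\xi$. This excludes only perfect cancellation of the two phases. In particular, $V_l=V_r$ is allowed at the outer edge.

To state precisely what will be proved, use units $a=m=1$, fix $K/N$, and put $u=k_l/N$ and $\Delta=N\xi$. Then $N\mathcal D$ and $g/N$ do not depend on $N$. Choose two real functions:

- $\chi(u)$ is smooth, with compact support inside $(0,K/N)$ for the outer edge or inside $(K/N,\infty)$ for the inner edge.
- $\varphi(\Delta)$ is $O(\Delta^{-2})$ and has a compactly supported Fourier transform. An example is $\sin^2[b(\Delta-\Delta_0)]/(\Delta-\Delta_0)^2$, with any $b$ and $\Delta_0$.

We show that

$$\lim_{N\to\infty}\frac1N\int dE_l\,dE_r\,W\chi^2\varphi^2=\frac1{2\pi^2}\int du\,d\Delta\,\chi^2\varphi^2\,{\rm Re}\,\frac gN .\tag{11}$$

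On the right, the parameters of $\mathcal D$ are evaluated at $k_r=|K-k_l|$. Since $dE_l\,dE_r=k_lk_r\,du\,d\Delta$, this is Eq. (9) measured with an arbitrarily fine resolution, fixed as a fraction of the line width. The estimates are locally uniform in $K/N$, so either the field or the densities may be swept.

We first set up notation. For statistically homogeneous operators, let $(X,X')=A^{-1}\langle{\rm Tr}\,X^\dagger X'\rangle$, so that $\|X\|=\|X^\dagger\|$. We evaluate traces with plane waves. A homogeneous operator maps $e^{i\mathbf p\cdot\mathbf r}$ to $e^{i\mathbf p\cdot\mathbf r}\psi(\mathbf r)$, where $\psi$ is a stationary random function. Such functions have the inner product $\langle\psi|\psi'\rangle=\langle\psi^*\psi'\rangle$, and the plane wave itself is the unit vector $\psi=1$. On them,

$$H_j=\epsilon_j+\mathbf p_j\cdot\mathbf P+\tfrac12\mathbf P^2+V_j,\qquad \mathbf P=-i\nabla,$$

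where $\mathbf p_l=\mathbf p$, $\mathbf p_r=\mathbf p-K\hat{\mathbf x}$ and $\epsilon_j=p_j^2/2$.

In the state $1$, the energy $H_j$ has mean $\epsilon_j$ and variance $\langle V_j^2\rangle=O(N)$. We combine this fact with two elementary inequalities for $k(E)=\sqrt{2\max(E,0)}$, valid for $\epsilon=p^2/2$ and all real $E$:

$$|k(E)-p|\le\frac{2|E-\epsilon|}{p},\qquad \Big|k(E)-p-\frac{E-\epsilon}{p}\Big|\le\frac{2(E-\epsilon)^2}{p^3}.\tag{12}$$

Let $\eta=\pm1$ label the edge, and define

$$\mathcal LX=N\big\{Xk(H_r)+\eta\,[k(H_l)-K]X\big\},\qquad Y=\chi\big(k(H_l)/N\big).$$

The map $\mathcal L$ is self-adjoint, and the integral on the left of Eq. (11) equals $\|\varphi(\mathcal L)Y\|^2$. We evaluate it in four steps.

*1. Only momenta near the point of tangency contribute.* Let $Y_0=\chi(p/N)$, a function of the momentum operator. For $p=O(N)$ we use the $O(N^{-2})$ Lipschitz constant of $\chi(k(E)/N)$, and for larger $p$ we use Chebyshev's inequality. Together with the variance, these give $\|Y-Y_0\|^2=O(1/N)$.

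Write $Y_0=Y_1+Y_2$, where $Y_1$ is the part with $p_x>0$ and $|p_y|<R=N^{3/8}$. Without disorder, $\mathcal L$ multiplies a function of momentum by

$$L_0(\mathbf p)=N\big(p_r-|p-K|\big)=\frac{2NKp\,(1-\cos\theta)}{p_r+|p-K|}\ge{\rm const}\times N^2\theta^2 .$$

Here $\theta\in[-\pi,\pi]$ is the polar angle of $\mathbf p$, and the formula holds on the support of $Y_0$. Hence $Z=Y_2/L_0$ satisfies $\|Z\|^2=O(NR^{-3})$.

On this support both $p_l$ and $p_r$ are of order $N$. The first inequality in Eq. (12), applied to $Z$ and to its adjoint, gives $\|\mathcal LZ-Y_2\|=O(\sqrt N)\|Z\|$. Since $\varphi$ and $\Delta\varphi$ are bounded,

$$\|\varphi(\mathcal L)Y_2\|=O(NR^{-3/2})=O(N^{1/2-1/16}).$$

Thus $\varphi(\mathcal L)Y$, $\varphi(\mathcal L)Y_0$ and $\varphi(\mathcal L)Y_1$ differ by $o(\sqrt N)$. It suffices to show that $N^{-1}(Y_0,\varphi^2(\mathcal L)Y_1)$ tends to the right side of Eq. (11).

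Write $\varphi^2(\Delta)=\int ds\,f(s)e^{-is\Delta}$, where $f$ is bounded and compactly supported. We then need, for bounded $s$,

$$(Y_0,e^{-is\mathcal L}Y_1)=\int\frac{d^2p}{(2\pi)^2}\,Y_1(\mathbf p)\,\big\langle e^{isNk(H_r)}1\,\big|\,Y_0\,e^{-i\eta sN[k(H_l)-K]}1\big\rangle .\tag{13}$$

The integration region has area $O(NR)$. An error $O(N^{-1/2})$ in the integrand therefore contributes only $O(N^{-1/8})$ to Eq. (11).

*2. The motion is paraxial.* Let $u_l=p_x/N$ and $u_r=(p_x-K)/N=-\eta|u_r|$. Both are bounded away from zero.

By the second inequality in Eq. (12), together with $|e^{ib}-e^{ib'}|^2\le2|b-b'|$, replacing $k(H_j)$ by $p_j+(H_j-\epsilon_j)/p_j$ changes each vector in Eq. (13) by $O(N^{-1/2})$. The constant terms produce the phase $e^{-isL_0}$, where

$$L_0=Np_y^2/2\mu+O(R^4/N^2),\qquad R^4/N^2=N^{-1/2}.$$

Replacing $p_j$ by $N|u_j|$ in the denominators costs only $O(R^2N^{-3/2})$. The two vectors are then $e^{-i(H_j-\epsilon_j)t_j}1$, with $t_j=\eta s/u_j$.

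We compare them with $\psi_j(t)=e^{-ih_jt}1$, where

$$h_j=Nu_jP_x+p_yP_y+\tfrac12P_y^2+V_j=H_j-\epsilon_j-\tfrac12P_x^2 .$$

For $t>0$ the $n$th term of the Dyson series of $\psi_j$ is

$$(-i)^n\!\!\int\limits_{0<t_1<\dots<t_n<t}\!\!\prod_i\Big[dt_i\frac{dq_i}{2\pi}\,\tilde V_j(x+x_i,q_i)\,e^{iq_iy}\Big]\;e^{-i\int_0^tdt'\,(p_yQ+Q^2/2)} .\tag{14}$$

Here $x_i=-Nu_j(t-t_i)$, and $Q(t')$ is the sum of the $q_i$ with $t_i<t'$. Negative times are treated in the same way.

In the average of a product of two such series, each Wick contraction gives a factor $\tilde C(x_i-x_{i'},q)$. By Eq. (3), its modulus integrated over $q$ is $O[N(1+|x_i-x_{i'}|)^{-3}]$. Integration over one of its two times then gives $O(1)$. The remaining factor has modulus one.

With $n$ contractions there are $(2n-1)!!$ pairings, and the time orderings supply $\sum_{n_1+n_2=2n}1/(n_1!\,n_2!)=4^n/(2n)!$. The total at this order is therefore bounded by

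$$({\rm const})^n/n!\,,\tag{15}$$

uniformly in $N$, $p_y$ and bounded $t$.

Applying a fixed power of $P_x$ or $P_y$ differentiates the potentials, which by Eq. (3) only multiplies the bound (15) by a polynomial in $n$. The same is true if we insert a factor $U_j=V_j/\sqrt N$ at the initial or final time. Such a factor contributes $O(N^{-1/2})$ when contracted with an integrated vertex and $O(1)$ when contracted with another insertion. Consequently $\psi_j$, $U_j\psi_j$, $e^{-ih_jt}U_j$ and each of their derivatives have norm $O(1)$.

Since $h_j$ commutes with its own evolution, $h_j\psi_j=\sqrt N\,e^{-ih_jt}U_j$. Written out, this is

$$Nu_jP_x\psi_j=\sqrt N\,\big(e^{-ih_jt}U_j-U_j\psi_j\big)-\big(p_yP_y+\tfrac12P_y^2\big)\psi_j .$$

Applying $P_x$ once more gives $\|P_x^2\psi_j\|=O(N^{-1/2})$. Duhamel's formula then yields

$$\big\|e^{-i(H_j-\epsilon_j)t}1-\psi_j(t)\big\|\le\tfrac12\Big|\int_0^tdt'\,\|P_x^2\psi_j(t')\|\Big|=O(N^{-1/2}).$$

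Finally, $Y_0$ acts on $\psi_l$ as $\chi(|\mathbf p+\mathbf P|/N)$, which may be replaced by $\chi(u_l)$ with error $O(1/N)$. Up to $O(N^{-1/2})$, the integrand of Eq. (13) is therefore $\chi^2(u_l)J(s)$, where

$$J(s)=e^{-isNp_y^2/2\mu}\,\big\langle\psi_r(\eta s/u_r)\,\big|\,\psi_l(\eta s/u_l)\big\rangle .$$

At the outer edge the two times have opposite signs. This contribution thus comes from products of two retarded or two advanced propagators, which are negligible at zero field [2].

*3. Summation of the series.* Take $s>0$ and label the vertices of both layers by $s_i=\eta u_jt_i\in[0,s]$. Then $x_i=-\eta N(s-s_i)$ in either layer. Each $l$ vertex carries the factor $-i\eta/u_l$, and each $r$ vertex the factor $+i\eta/u_r$. The total phase in $J$ is

$$-\frac\eta2\int_0^sds'\Big[\frac{(p_y+Q_l)^2}{u_l}-\frac{(p_y+Q_r)^2}{u_r}\Big].\tag{16}$$

Order all the vertices along $s'$. Unless the pairing is $(12)(34)\cdots$, some pair $i,i'$ encloses another vertex. Integrate first over the partner of the enclosed vertex and then over that vertex itself. This produces an extra factor $|s_i-s_{i'}|$, and

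$$\int ds'\,N|s'|\,(1+N|s'|)^{-3}=O(1/N).$$

There are $O(n^2)$ choices of the pair and the enclosed vertex. By Eq. (15), all these diagrams, including every crossed diagram, sum to $O(1/N)$.

In the remaining diagrams we shrink each pair to a point in Eq. (16). The $p_y^2$ terms are unaffected. The phase changes by at most $R\sum|s_i-s_{i'}|$ times a polynomial in the $|q_i|$, so the error is $O(R/N)$. We then let the separation within each pair run to infinity. The added region again has a vertex or an endpoint inside a pair, and it contributes $O(1/N)$.

Each pair is now a point insertion, of one of two kinds:

- A pair within layer $j$ transfers no momentum and has weight $-c_{jj}(0)/2Nu_j^2$. The two layers together give $-N\gamma$.
- An interlayer pair adds $q$ to both $Q_l$ and $Q_r$. Summed over its two orderings, it has weight $\tilde c_{lr}(q)/Nu_lu_r=-\eta N\tilde w(q)$.

Between insertions $Q_l=Q_r=Q$, and the phase (16) accumulates at the rate $-N(p_y+Q)^2/2\mu$. This is exactly the Dyson series of $e^{-sN\mathcal D}$, so that

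$$J(s)=\big[e^{-sN\mathcal D}e^{ip_yy}\big]_{y=0}+O(R/N).\tag{17}$$

For $s<0$ the same formula holds with $s\mathcal D$ replaced by $|s|\mathcal D^*$.

*4. The remaining integrals.* Let $\mathcal R=(N\mathcal D-i\Delta)^{-1}$. The semigroup in Eq. (17) decays exponentially, so the limit of $\int ds\,fJ$ is

$$\int\frac{d\Delta}{2\pi}\,\varphi^2(\Delta)\,\big[(\mathcal R+\mathcal R^*)e^{ip_yy}\big]_{y=0}.$$

The resolvent identity gives

$$\mathcal R\,e^{ip_yy}=\frac{(1-\eta N\mathcal R\,w)\,e^{ip_yy}}{N\gamma-i\Delta+iNp_y^2/2\mu}.$$

At $y=0$ the numerator is bounded uniformly in $p_y$ and $\Delta$. This follows from a second use of the resolvent identity, because $\|\mathcal R\|\le1/\min N(\gamma\pm w)$, while $w$ and the $w=0$ kernel are square integrable.

The $p_y$ integral therefore converges absolutely, with a bound uniform in $\Delta$, and we may let $R\to\infty$. Integration over $dp_y/2\pi$ turns the plane wave into $\delta(y)$ and gives $2\,{\rm Re}\,g/N$. The remaining measure is $dp_x/2\pi=N\,du/2\pi$. This proves Eq. (11).

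The same steps also cover the zero-field resonance. At $K=0$ no splitting of $Y_0$ is needed, and for each $\mathbf p$ we choose the $x$ axis along $\mathbf p$. Then $p_y=0$, $1/\mu=0$ and $J\to e^{-N\gamma_-|s|}$. For $\gamma_->0$ this gives

$$\frac GA=\frac{2e^2t_0^2m}{\pi v}\,\frac{\gamma_-}{(k_l-k_r)^2+\gamma_-^2},\tag{18}$$

in agreement with the ladder results of Refs. [2,8].

## V. LINE SHAPES AND LIFETIMES

For $w=0$, Eq. (9) reduces to Eq. (7). To see the effect of correlations, consider the Fourier transform of the edge,

$$S(x)=\frac1\pi\int d\xi\,e^{-i\xi x}\,{\rm Re}\,g(\xi)=\langle0|e^{-x\mathcal D}|0\rangle,\qquad x>0 .$$

Its clean value is $S_0=(\mu/2\pi ix)^{1/2}$. Expanding in $w$ and doing the Gaussian integral over the initial momentum gives

$$\frac{S}{S_0}=e^{-\gamma x}\sum_n(\mp1)^n\!\!\int\limits_{0<x_1<\dots<x_n<x}\!\!\prod_i\Big[dx_i\frac{dq_i}{2\pi}\tilde w(q_i)\Big]\exp\Big(-\frac i{2\mu}\sum_{i,i'}q_iq_{i'}B_{ii'}\Big),$$

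where $B_{ii'}=\min(x_i,x_{i'})-x_ix_{i'}/x$ lies between $0$ and $x/4$.

If the last exponential is replaced by unity, the series sums to $e^{-\gamma_\pm x}$. The modulus of its exponent is at most $(nx/8\mu)\sum q_i^2$. Using $\int|\tilde w|\,dq/2\pi\le\gamma$, we obtain

$$\Big|\frac{S(x)}{S_0(x)}-e^{-\gamma_\pm x}\Big|\le\frac{x^2(1+\gamma x)}{8\mu}\int\frac{dq}{2\pi}\,q^2|\tilde w(q)| .\tag{19}$$

At fixed $\gamma x$ the right side is $O(1/\alpha)$. For $\alpha\gg1$ the edge therefore has the shape (7) with $\gamma$ replaced by $\gamma(1\pm\lambda)$. Identical potentials in layers of equal density make the zero-field resonance infinitely sharp. At the outer edge they *double* the width and lower the peak by a factor $\sqrt2$.

The tail beyond the edge is modified for every $\alpha$. For $\xi<0$ the clean resolvent has the purely imaginary kernel $-i(\mu/\kappa)e^{-\kappa|y|}$, with $\kappa=(2\mu|\xi|)^{1/2}$. Expanding in $\gamma\pm w$ gives

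$${\rm Re}\,g=\frac{\mu^2}{\kappa^2}\int dy\,e^{-2\kappa|y|}[\gamma\pm w(y)]+O(|\xi|^{-5/2})\simeq\frac{\mu^{1/2}\gamma\,(1\pm\lambda)}{(2|\xi|)^{3/2}}\tag{20}$$

as $\xi\to-\infty$. The vertex correction multiplies this tail by exactly $1\pm\lambda$.

Near the peak, on the other hand, the relative correction for $\alpha\ll1$ is $\mp g_0\int w\,dy$, which is of order $\lambda\sqrt\alpha$. Extrapolated to $a\sim1/k_F$, this is of order $(E_F\tau)^{-1/2}$. This is consistent with the small strong-field corrections found in short-range models.

The whole crossover can be exhibited in closed form. Take $w=\lambda\gamma\,{\rm sech}^2(y/a)$, which corresponds to the isotropic spectrum $q/\sinh(\pi qa/2)$. Define

$$\zeta=-ia\,[2\mu(\xi+i\gamma)]^{1/2},\qquad \nu(\nu+1)=\pm i\lambda\alpha,$$

with ${\rm Re}\,\zeta>0$. The solution of $(\mathcal D-i\xi)\psi=0$ that decays at $+\infty$ is the Ferrers function $P_\nu^{-\zeta}(\tanh(y/a))$. For any even $w$,

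$$g=i\mu\,\psi(0)/\psi'(0).\tag{21}$$

The known values of $P_\nu^{-\zeta}$ and its derivative at the origin [15] then give

$$g=-\frac{i\mu a}{2}\,\frac{\Gamma\big(\frac{\zeta+\nu+1}2\big)\,\Gamma\big(\frac{\zeta-\nu}2\big)}{\Gamma\big(\frac{\zeta+\nu+2}2\big)\,\Gamma\big(\frac{\zeta-\nu+1}2\big)} .\tag{22}$$

This reduces to $g_0$ at $\nu=0$, and to $g_0$ with $\gamma\to\gamma_\pm$ at large $\alpha$.

We turn now to the lifetime. The bound (19) has no term linear in $x$. For every $\alpha$ and every correlator, therefore,

$$\gamma_\pm=-\lim_{x\to0}\frac{d}{dx}\ln\big[\sqrt x\,|S(x)|\big].$$

Because $N\to\infty$ was taken first, the limit here means $a\ll x\ll\min(1/\gamma,\mu a^2)$. The unknown amplitude $t_0$ drops out. Measuring both edges at the same densities gives

$$\frac1{v_l\tau_l}+\frac1{v_r\tau_r}=\gamma_++\gamma_-,\qquad \lambda=\frac{\gamma_+-\gamma_-}{\gamma_++\gamma_-}.\tag{23}$$

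At equal densities, $\gamma_-$ is instead the half-width of the resonance (18). For equivalent layers this gives $1/\tau=v(\gamma_++\gamma_-)/2$, whereas the resonance alone gives $(1-\lambda)/\tau$. The distinction is greatest when the dopants lie between the wells, the geometry considered in Refs. [2,8].

Thermal smearing does not affect these slopes. An energy shift $E$ changes $\xi$ by $mE/\mu$, so averaging with the Fermi function multiplies $S$ by $b/\sinh b$, where $b=\pi k_BTmx/\mu$. This factor has no linear term either.

In principle one edge contains still more information. *For known $\mu$, the line shape on any interval of $\xi$, even with unknown normalization, determines $\gamma$ and the entire function $w(y)$.*

To prove this, suppose that two disorder models give proportional line shapes on an interval. Each $g$ is analytic for ${\rm Im}\,\xi>-\min(\gamma\pm w)$, so the line shapes are proportional on the whole real axis. Each $g$ approaches $(\mu/2\xi)^{1/2}$ at infinity in the closed upper half plane, so the constant of proportionality is one. The difference of the two $g$'s is then analytic in the upper half plane, vanishes at infinity, and has zero real part on the axis. Hence it vanishes.

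By Eq. (21), the two equations

$$-\psi''-2i\mu(\gamma\pm w)\psi=z\psi,\qquad z=2\mu\xi,$$

have the same $M(z)=\psi'(0)/\psi(0)$. The conclusion now follows from the Borg–Marchenko theorem for complex potentials. We include Bennewitz's short argument [16].

For model $n=1,2$, let $\vartheta_n$ and $\sigma_n$ be the solutions with initial data $(1,0)$ and $(0,1)$ at $y=0$. The decaying solution is $\psi_n=\vartheta_n+M\sigma_n$. For fixed $y>0$, the function

$$\sigma_1\psi_2-\sigma_2\psi_1=\sigma_1\vartheta_2-\sigma_2\vartheta_1$$

is entire in $z$ and of order at most $1/2$. On the rays $\arg z=\pi/4$ and $3\pi/4$, the standard estimates for integrable $w$ give $\sigma_n=O(|z|^{-1/2}e^{y\,{\rm Im}\sqrt z})$ and $\psi_n=O(e^{-y\,{\rm Im}\sqrt z})$. The function thus tends to zero on both rays. By the Phragmén–Lindelöf and Liouville theorems it vanishes identically.

Differentiating $\vartheta_1/\sigma_1=\vartheta_2/\sigma_2$ with respect to $y$ and using the unit Wronskians gives $\sigma_1^2=\sigma_2^2$. The two potentials $\gamma\pm w(y)$ therefore coincide. Their value at infinity is $\gamma$, and the remainder gives $w$. By isotropy, $v_lv_r\tilde w(q)$ is the two-dimensional interlayer power spectrum.

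This is a uniqueness statement, and it does not guarantee stability against noise. For data, Eq. (23) or a fit to Eq. (22) is the more practical route.

## VI. SUMMARY

We have found the exact shape of the tunneling conductance at both Fermi-circle tangencies for smooth, interlayer-correlated disorder in the limit (6). Positive correlations narrow the zero-field resonance and the inner edge but broaden the outer edge. Vertex corrections are thus not confined to weak fields. The corrections cancel in the sum $\gamma_++\gamma_-$, which gives the quantum lifetime with no assumption about the degree of correlation. One edge determines the full interlayer correlator.

The derivation assumes Gaussian disorder, noninteracting electrons, thin layers, and weak momentum-conserving tunneling. The error estimates establish the limit, but they are too crude to fix the accuracy at $k_Fa\approx5$, and we have not compared the formulas with data. A direct test would be a double well doped in its barrier, where a very narrow zero-field resonance should be accompanied by an outer edge with $\gamma_+\approx2/v\tau$.

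## REFERENCES

[1] J. P. Eisenstein, T. J. Gramila, L. N. Pfeiffer, and K. W. West, Phys. Rev. B **44**, 6511 (1991).

[2] L. Zheng and A. H. MacDonald, Phys. Rev. B **47**, 10619 (1993); cond-mat/9212016.

[3] S. K. Lyo and J. A. Simmons, J. Phys.: Condens. Matter **5**, L299 (1993).

[4] S. Q. Murphy, J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. B **52**, 14825 (1995).

[5] N. Turner *et al.*, Phys. Rev. B **54**, 10614 (1996).

[6] T. Jungwirth and A. H. MacDonald, Phys. Rev. B **53**, 7403 (1996).

[7] F. T. Vasko, O. G. Balev, and N. Studart, cond-mat/0007401.

[8] V. A. Zyuzin, E. G. Mishchenko, and M. E. Raikh, cond-mat/0605019.

[9] R. Bistritzer and A. H. MacDonald, arXiv:1002.2983.

[10] A. A. Abrikosov and I. A. Ryzhkin, Adv. Phys. **27**, 147 (1978).

[11] B. L. Altshuler, L. B. Ioffe, and A. J. Millis, Phys. Rev. B **50**, 14048 (1994).

[12] A. Ishimaru, *Wave Propagation and Scattering in Random Media* (Academic, New York, 1978); A. C. Fannjiang, physics/0609200.

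[13] J. Garnier and K. Sølna, arXiv:0903.0449; C. Gomez and O. Pinaud, arXiv:1508.06142.

[14] H. Spohn, J. Stat. Phys. **17**, 385 (1977).

[15] *NIST Digital Library of Mathematical Functions*, Eqs. 14.5.1 and 14.5.2.

[16] C. Bennewitz, Commun. Math. Phys. **218**, 131 (2001). For complex potentials, see B. M. Brown, R. A. Peacock, and R. Weikard, J. Comput. Appl. Math. **148**, 115 (2002).
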